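\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{defi}[teo]{Definition}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}

\newcommand{\spa}{\operatorname{span}}
\newcommand{\N}{\mathbb N}
\newcommand{\SB}{\mathcal{SB}}
\newcommand{\Pol}{\mathcal P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof that non-ergodic Banach spaces are near Hilbert}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cuellar Carrera's theorem that a separable Banach space which is not near Hilbert is ergodic, with a reduction to subspaces failing the approximation property. The original proof uses a probabilistic construction for $q(X)>2$ and a combinatorial one for $p(X)<2$. We replace both by one explicit construction, based on tensor powers of a rotation of the plane.
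\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Gowers \cite{G} and of Komorowski and Tomczak-Jaegermann \cite{KTJ}, a separable Banach space which is not isomorphic to a Hilbert space has two non-isomorphic infinite dimensional subspaces. Godefroy asked how many it must have. Ferenczi and Rosendal \cite{FR} proposed an answer in the language of descriptive set theory, for which we refer to \cite{Ke}.

For a separable Banach space $X$, let $\SB(X)$ be the set of its closed infinite dimensional subspaces. It is a standard Borel space for the $\sigma$-algebra generated by the sets $\{Y: Y\cap O\neq\emptyset\}$, with $O\subseteq X$ open. For $x,y\in 2^\N$, write $xE_0y$ when $x(n)=y(n)$ for all large $n$. If $E$ is an equivalence relation on a standard Borel space, $E_0\leq_B E$ means that some Borel map $\varphi$ on $2^\N$, called a \emph{reduction}, satisfies $xE_0y\iff\varphi(x)E\varphi(y)$.

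\begin{defi}[\cite{FR}]
We call $X$ ergodic when $E_0\leq_B(\SB(X),\simeq)$, where $\simeq$ is linear isomorphism.
\end{defi}

The conjecture of \cite{FR} is that all non-Hilbertian separable spaces are ergodic. Ferenczi and Galego \cite{FG} verified it for $c_0$ and for $\ell_p$ with $1\leq p<2$, and Anisca \cite{A} for asymptotically Hilbertian spaces. Let $p(X)$ be the supremum of the types of $X$ and $q(X)$ the infimum of its cotypes. The space is \emph{near Hilbert} if both equal $2$. Cuellar Carrera \cite{Cu} proved that \emph{every separable space which is not near Hilbert satisfies a ``Cantorized-Enflo criterion'', and hence is ergodic, through a reduction whose values fail the approximation property}. Later progress on the conjecture can be found in \cite{CRF,RK}.

Most of the work in \cite{Cu} is the verification of the criterion. For $q(X)>2$ it relies on the Johnson--Szankowski version \cite{JS} of Davie's probabilistic construction \cite{D}. For $p(X)<2$ it extends Szankowski's construction \cite{S}. This takes two systems of partitions compatible with $55$ index functions, mixed $\ell_p(\ell_2)$ norms, four trace computations and an average over signs. It is noted in \cite{Cu} that the second method, with other partitions, also covers the first case.

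We prove the same statement by one construction. Its starting point is that, for $p\neq2$, the $\ell_p$ norm attains its maximum on the Euclidean unit circle at only four points. A small rotation of such a point lowers its norm by a factor $\rho<1$, and on $n$-fold tensor products the factor becomes $\rho^n$. We place differently rotated copies of $\ell_p^{2^n}$ inside $X$. Since a trace can be computed in any orthonormal basis, we compute each trace in the basis suited to one copy, and all the other copies contribute $O(\rho^n)$. No partitions, mixed norms or random choices are needed.

The new part is this construction, given in Section 3. The framework is not new. The trace method is Enflo's \cite{E}, and reading the same coordinate in neighbouring blocks is the mechanism of \cite{D,S}. The separability argument is due to Johnson and Szankowski \cite{JS}. The criterion and its use for ergodicity are due to Cuellar Carrera \cite{Cu}. Amplification by tensor powers is a standard device, and random orthogonal identifications of blocks were recently used for other approximation problems by Cai and Sun \cite{CS}.

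Section 2 proves everything we need from this framework. Apart from textbook facts, we quote only the Maurey--Pisier theorem and the analyticity of isomorphism, on which \cite{Cu} also depends. Scalars may be real or complex, operators are bounded and linear, and $\N=\{1,2,\dots\}$.

\section{Criterion for ergodicity}

Put $I_n=\{j: 2^n\leq j<2^{n+1}\}$ for $n\geq0$. Consider vectors $z_{j,\epsilon}\in X$ and functionals $z^*_{j,\epsilon}\in X^*$, where $j\in\N$ and $\epsilon\in\{0,1\}$, and let $Z$ be the closed span of the vectors. For $t\in2^\N$, $n\in\N$ and an operator $T:X_t\to Z$, set
\[
X_t=\overline{\spa}\{z_{j,t(m)}: m\in\N,\ j\in I_m\},\qquad
\beta^n_t(T)=2^{-n}\sum_{j\in I_n}z^*_{j,t(n)}(Tz_{j,t(n)}).
\]

\begin{defi}[\cite{Cu}]\label{CE}
The Cantorized-Enflo criterion holds for $X$ if the two families can be chosen bounded and biorthogonal, and such that for some summable sequence $(\alpha_n)$
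\[
|\beta^{n+1}_t(T)-\beta^n_t(T)|\leq\alpha_n\|T\|\qquad(n\in\N,\quad s,t\in2^\N,\quad T:X_t\to X_s).
\]
\end{defi}

In this section we fix such a system and put $M=\sup\|z^*_{j,\epsilon}\|$. The first lemma is the argument of \cite{JS}, in the setting of \cite{Cu}.

\begin{lem}\label{count}
Let $D$ be an infinite dense subset of a Banach space $W$. There are at most $|D|$ values of $t$ for which $X_t$ is isomorphic to a complemented subspace of $W$.
\end{lem}

\begin{proof}
For each such $t$ take operators $A_t:X_t\to W$ and $Q_t:W\to X_t$ with $Q_tA_t=Id$. Choose an integer $\lambda\geq\max(\|A_t\|,\|Q_t\|)$, then $k\in\N$ with $\lambda^2\sum_{n\geq k}\alpha_n<1/2$, and then points $d_j\in D$ with
\[
\|A_tz_{j,t(k)}-d_j\|\leq\frac1{4\lambda M}\qquad(j\in I_k).
\]
It suffices to show that the finite list $\big(\lambda,k,t(1),\dots,t(k),(d_j)_{j\in I_k}\big)$ determines $t$.

Suppose that $s\neq t$ has the same list, and let $T=Q_sA_t:X_t\to X_s$. For $z=z_{j,t(k)}$ with $j\in I_k$ we have $\|Tz-z\|=\|Q_s(A_tz-A_sz)\|\leq1/(2M)$. Hence $|\beta^k_t(T)|\geq1/2$. Take $m>k$ with $s(m)\neq t(m)$. The functionals $z^*_{j,t(m)}$, $j\in I_m$, vanish on $X_s$, so $\beta^m_t(T)=0$. This contradicts $|\beta^m_t(T)-\beta^k_t(T)|\leq\lambda^2\sum_{n\geq k}\alpha_n<1/2$.
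\end{proof}

The next fact is standard; see \cite[Proposition 15]{R} for a stronger form.

\begin{pro}\label{meagre}
If an equivalence relation $E\supseteq E_0$ is meagre in $2^\N\times2^\N$, then $E_0\leq_BE$.
\end{pro}

\begin{proof}
Take dense open sets $O_1\supseteq O_2\supseteq\cdots$ whose intersection misses $E$. Choose inductively binary words $a_n^0,a_n^1$ of a common length $l_n\geq1$ such that $(ua_n^0x,va_n^1y)\in O_n$ for all words $u,v$ of length $l_1+\dots+l_{n-1}$ and all $x,y\in2^\N$. To do so, treat the finitely many pairs $(u,v)$ in turn, lengthening $a_n^0$ and $a_n^1$ each time.

The map $\varphi(x)=a_1^{x(1)}a_2^{x(2)}\cdots$ is continuous, and $xE_0y$ implies $\varphi(x)E_0\varphi(y)$. If $xE_0y$ fails, we may assume by symmetry that $(x(n),y(n))=(0,1)$ infinitely often. Then $(\varphi(x),\varphi(y))$ lies in every $O_n$, and so not in $E$.
\end{proof}

\begin{teo}[\cite{Cu}]\label{ergodic}
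If the Cantorized-Enflo criterion holds for a separable space $X$, then $X$ is ergodic, through a reduction with values among the spaces $X_t$.
\end{teo}

\begin{proof}
The map $t\mapsto X_t$ is Borel, since $\{t:X_t\cap O\neq\emptyset\}$ is open whenever $O$ is. Isomorphism is an analytic relation on $\SB(X)$ \cite{B}. So $E=\{(s,t):X_s\simeq X_t\}$ is analytic, and has the Baire property \cite[21.6]{Ke}. Its classes are countable, by Lemma \ref{count} with $W=X_s$. A set with the Baire property whose sections are all meagre is meagre (Kuratowski--Ulam, \cite[8.41]{Ke}), so $E$ is meagre.

If $sE_0t$, then $X_s$ and $X_t$ share a closed subspace which has the same finite codimension in both, so $sEt$. Now compose the reduction of Proposition \ref{meagre} with $t\mapsto X_t$.
\end{proof}

Our system will satisfy a stronger estimate than the one in Definition \ref{CE}. There will be $C>0$, $0<\rho<1$ and finite sets $F_{n,t}\subseteq X_t$ such that, for all $n\in\N$, $t\in2^\N$ and $T:X_t\to Z$,
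\begin{equation}\label{strong}
|\beta^{n+1}_t(T)-\beta^n_t(T)|\leq\max_{y\in F_{n,t}}\|Ty\|,\qquad \max_{y\in F_{n,t}}\|y\|\leq C\rho^n.
\end{equation}
A space has the \emph{approximation property} (AP) when its identity is a limit of finite rank operators for uniform convergence on compact sets. The following is Enflo's argument \cite{E}, as used in \cite{S}.

\begin{lem}\label{AP}
If \eqref{strong} holds, then no $X_t$ has the AP.
\end{lem}

\begin{proof}
The set $K=\{0,z_{2,t(1)},z_{3,t(1)}\}\cup\bigcup_n n^2F_{n,t}$ is compact in $X_t$. As $\sum n^{-2}<2$, summing \eqref{strong} gives $|\beta^n_t(S)|\leq(M+2)\max_{y\in K}\|Sy\|$ for every $n$ and every operator $S$ on $X_t$. The system is bounded and biorthogonal, so $z^*_{j,\epsilon}\to0$ uniformly on compact subsets of $Z$ as $j\to\infty$. Therefore $\beta^n_t(T)\to0$ for every compact operator $T$ on $X_t$. Since $\beta_t^n(Id)=1$, taking $S=Id-T$ gives $\max_{y\in K}\|y-Ty\|\geq1/(M+2)$.
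\end{proof}

\section{The cases $p(X)<2$ and $q(X)>2$}

Let $X$ be a Banach space which is not near Hilbert, and fix $p\in\{p(X),q(X)\}$ with $p\neq2$. The value $p=\infty$ is allowed. The Maurey--Pisier theorem \cite{MP} (see also \cite{M}) says that every infinite dimensional Banach space $Y$ contains $(1+\delta)$-isomorphic copies of $\ell^d_{p(Y)}$ and $\ell^d_{q(Y)}$, for all $d\in\N$ and $\delta>0$. We combine it with Mazur's method of selecting basic sequences.

\begin{lem}\label{blocks}
Let each of $G_1,G_2,\dots$ be isometric to some $\ell_p^d$. There are linear maps $U_k:G_k\to X$ such that, for every finitely supported sequence of vectors $h_k\in G_k$,
\[
\max_k\|h_k\|\leq\Big\|\sum_kU_kh_k\Big\|\leq8\sum_k\|h_k\|.
\]
\end{lem}

\begin{proof}
We choose $U_k$ and finite sets $\Lambda_k$ of norm one functionals inductively. The common kernel $Y$ of $\Lambda_1\cup\dots\cup\Lambda_{k-1}$ has finite codimension, so it has the same types and cotypes as $X$. Hence there is $U_k:G_k\to Y$ with $4\|h\|\leq\|U_kh\|\leq8\|h\|$. Choose $\Lambda_k$ so that $\|x\|\leq2\max_{\phi\in\Lambda_k}|\phi(x)|$ on $U_1G_1+\dots+U_kG_k$.

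Let $x=\sum_lU_lh_l$ and $x_k=\sum_{l\leq k}U_lh_l$. Every $\phi\in\Lambda_k$ satisfies $\phi(x_k)=\phi(x)$, so $\|x_k\|\leq2\|x\|$. Thus $4\|h_k\|\leq\|x_k-x_{k-1}\|\leq4\|x\|$. The upper bound is the triangle inequality.
\end{proof}

We write tensors as polynomials. Let $\Pol$ be the algebra of polynomials in two non-commuting variables $e_0,e_1$, and $H_n$ the subspace of homogeneous polynomials of degree $n\geq0$. Thus $H_1$ is a plane, and $H_n=H_1^{\otimes n}$ has dimension $2^n$. Let $\|f\|_r$ be the $\ell_r$ norm of the coefficients of $f$, and $\ip{\cdot}{\cdot}$ the bilinear form for which the monomials are orthonormal. For $g,g'\in H_n$ and $h,h'\in\Pol$,
\begin{equation}\label{mult}
\|gh\|_r=\|g\|_r\|h\|_r,\qquad\ip{gh}{g'h'}=\ip g{g'}\ip h{h'}.
\end{equation}
Orthonormal bases will always have real coefficients. If $B$ is an orthonormal basis of $H_1$, then the set $B^n$ of products of $n$ elements of $B$ is an orthonormal basis of $H_n$.

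\begin{lem}\label{rot}
Let $N\geq2$. There are $0<\rho<1$, orthonormal bases $B_1,\dots,B_N$ of $H_1$, and norms $\nu_1,\dots,\nu_N$ on each $H_n$, such that:
\begin{enumerate}
\item[(a)] $(H_n,\nu_i)$ is isometric to $\ell_p^{2^n}$, and $\nu_i(gh)=\nu_i(g)\nu_i(h)$ for homogeneous $g,h$;
\item[(b)] $|\ip hb|\leq\nu_i(h)\leq\|h\|_2$ for $h\in H_n$ and $b\in B_i^n$;
\item[(c)] $\nu_k(b)\leq\rho^n$ for $b\in B_i^n$ and $k\neq i$.
\end{enumerate}
\end{lem}

\begin{proof}
If $p>2$, put $c=1$ and $B=\{e_0,e_1\}$. If $p<2$, put $c=2^{1/2-1/p}$ and $B=\{(e_0\pm e_1)/\sqrt2\}$. Define $\nu(h)=c^n\|h\|_p$ on $H_n$. Every $b\in B^n$ has $\|b\|_{p'}=c^n$, where $1/p+1/p'=1$. H\"older's inequality and the usual comparison of the $\ell_p$ and $\ell_2$ norms give $|\ip hb|\leq\nu(h)\leq\|h\|_2$. On the real unit circle of $H_1$, the equality $\nu(h)=1$ holds only at the four points of $\pm B$.

Let $R$ be the rotation of $H_1$ by the angle $\pi/(2N)$, acting on $H_n$ as $R^{\otimes n}$. It preserves products, $\ip\cdot\cdot$ and $\|\cdot\|_2$. So $B_i=R^iB$ and $\nu_i=\nu\circ R^{-i}$ satisfy (a) and (b). If $k\neq i$, then $R^{i-k}B$ misses $\pm B$, so $\nu_k<1$ on $B_i$. Let $\rho=\max\{\nu_k(b): b\in B_i,\ k\neq i\}$. Then (c) follows from (a).
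\end{proof}

Let $\Omega\subseteq H_1+H_2$ consist of the $18$ polynomials
\[
e_\epsilon,\qquad e_\epsilon\pm e_ae_\delta\qquad(\epsilon,a,\delta\in\{0,1\}).
\]
The next proposition is the main estimate. For suitable $b$, it makes $bw$ bounded as a functional, and makes $bv$ exponentially small as a vector whenever $v$ is orthogonal to $w$.

\begin{pro}\label{key}
There are a linear map $J:\Pol\to X$, constants $C>0$ and $0<\rho<1$, and orthonormal bases $B_{n,w}$ of $H_n$ $(n\geq0,\ w\in\Omega)$, such that every $b\in B_{n,w}$ satisfies
\begin{align}
|\ip f{bw}|&\leq\|Jf\|&&(f\in\Pol),\label{low}\\
\|J(bv)\|&\leq8|\ip vw|+C\rho^n&&(v\in\Omega).\label{up}
\end{align}
\end{pro}

\begin{proof}
Apply Lemma \ref{rot} with $N=36$, and number the $36$ pairs $(n\bmod2,\,w)$. If $i$ is the number of $(n\bmod 2,\,w)$, put $\nu_{n,w}=\nu_i$ and $B_{n,w}=B_i^n$. Lemma \ref{blocks}, applied to the countably many spaces $(H_n,\nu_{n,w})$, gives maps $U_{n,w}:H_n\to X$. Let $L_{n,w}:\Pol\to H_n$ be the transpose of right multiplication by $w$:
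\[
\ip{L_{n,w}f}h=\ip f{hw}\qquad(h\in H_n).
\]
It vanishes on $H_k$ unless $k\in\{n+1,n+2\}$, and $\|L_{n,w}f\|_2\leq\sqrt2\|f\|_2$. Define $J$ by the finite sum
\[
Jf=\sum_{n\geq0}\sum_{w\in\Omega}U_{n,w}L_{n,w}f.
\]
Lemma \ref{rot}(b) and Lemma \ref{blocks} give \eqref{low}:
\[
|\ip f{bw}|=|\ip{L_{n,w}f}b|\leq\nu_{n,w}(L_{n,w}f)\leq\|Jf\|.
\]

For \eqref{up} we may assume $n\geq1$, since the case $n=0$ only affects $C$. As $bv\in H_{n+1}+H_{n+2}$, Lemma \ref{blocks} gives
\[
\|J(bv)\|\leq8\sum_{m=n-1}^{n+1}\ \sum_{w'\in\Omega}\nu_{m,w'}\big(L_{m,w'}(bv)\big).
\]
By \eqref{mult}, $L_{n,w}(bv)=\ip vw\,b$. So the term with $(m,w')=(n,w)$ is at most $|\ip vw|$. In each of the other $53$ terms, $\nu_{m,w'}=\nu_k$ for some $k\neq i$. Write $b=b'b''$ with $b'\in B_i^{n-1}$ and $b''\in B_i$. By \eqref{mult} again,
\[
L_{m,w'}(bv)=b'g,\qquad\text{where}\quad g=L_{m-n+1,w'}(b''v),\quad\|g\|_2\leq2.
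\]
By Lemma \ref{rot}, such a term equals $\nu_k(b')\nu_k(g)\leq2\rho^{n-1}$. This proves \eqref{up}.
\end{proof}

We can now prove the main theorem of \cite{Cu}.

\begin{teo}\label{main}
Let $X$ be a separable Banach space which is not near Hilbert. Then the Cantorized-Enflo criterion holds for $X$, and $X$ is ergodic through a reduction all of whose values fail the AP.
\end{teo}

\begin{proof}
By Theorem \ref{ergodic} and Lemma \ref{AP}, it suffices to find a bounded biorthogonal system satisfying \eqref{strong}.

For $n\geq0$ and $\epsilon\in\{0,1\}$, list the $2^n$ polynomials $be_\epsilon$, $b\in B_{n,e_\epsilon}$, as $(z_{j,\epsilon})_{j\in I_n}$. Since $H_{n+1}=H_ne_0\oplus H_ne_1$, all the $z_{j,\epsilon}$ together form an orthonormal algebraic basis of $V=\sum_{n\geq1}H_n$. By \eqref{low}, $J$ is injective on $V$. We identify $V$ with $J(V)\subseteq X$, so that $Z$ is the closure of $V$.

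The vectors $z_{j,\epsilon}$ are bounded by \eqref{up}. By \eqref{low} and the Hahn--Banach theorem, $\ip\cdot{z_{j,\epsilon}}$ extends to a functional $z^*_{j,\epsilon}\in X^*$ of norm at most $1$. This is our biorthogonal system. Taking linear combinations of these functionals, we extend $\ip\cdot\cdot$ to a bilinear form on $Z\times V$, continuous in the first variable. Note that $X_t$ is the closed span of the spaces $H_ne_{t(n)}$, $n\in\N$.

Fix $t\in2^\N$, $n\in\N$ and $T:X_t\to Z$. Put $u=e_{t(n)}$, and $u_a=e_ae_{t(n+1)}$ for $a=0,1$. For $v,w\in\spa\{u,u_0,u_1\}$ we have $H_nv\subseteq X_t$, so we may define
\[
\tau(v,w)=2^{-n}\sum_{b\in B}\ip{T(bv)}{bw},
\]
where $B$ is an orthonormal basis of $H_n$. The sum is the trace of a bilinear form on $H_n$, so it does not depend on $B$. For the same reason, $\beta^{n+1}_t(T)$ can be computed in the basis $Be_0\cup Be_1$ of $H_{n+1}$. Thus
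\[
\beta^n_t(T)=\tau(u,u),\qquad\beta^{n+1}_t(T)=\tfrac12\big(\tau(u_0,u_0)+\tau(u_1,u_1)\big).
\]
Since $\tau$ is bilinear,
\[
\beta^n_t(T)-\beta^{n+1}_t(T)=\frac14\sum_{a=0}^1\big(\tau(u-u_a,u+u_a)+\tau(u+u_a,u-u_a)\big).
\]
Each of the four terms has the form $\tau(v,w)$ with $v,w\in\Omega$ and $\ip vw=0$. Compute it in the basis $B_{n,w}$. By \eqref{low} and \eqref{up},
\[
|\tau(v,w)|\leq\max_{b\in B_{n,w}}\|T(bv)\|,\qquad\max_{b\in B_{n,w}}\|bv\|\leq C\rho^n.
\]
So \eqref{strong} holds, with $F_{n,t}$ the set of these vectors $bv$ for the four pairs $(v,w)$.
\end{proof}

The construction did not use separability. Together with Lemma \ref{count}, it therefore also gives the result of \cite{JS,Cu} on complementably universal spaces.

\begin{cor}
Suppose that $X$ is not near Hilbert, for instance $X=\ell_p$ with $p\neq2$. If every separable closed subspace of $X$ is isomorphic to a complemented subspace of a Banach space $W$, then every dense subset of $W$ has cardinality at least $2^{\aleph_0}$.
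\end{cor}

\section{Final Remarks}

For a single $t$, Section 3 and Lemma \ref{AP} reprove Szankowski's theorem \cite{S} that a space which is not near Hilbert has a subspace without the AP. Passing from one subspace to the whole family $(X_t)$ only enlarges the finite set $\Omega$. The proof of Lemma \ref{AP} also shows that the spaces $X_t$ fail the compact approximation property.

Johnson and Szankowski \cite{JS2} constructed a separable non-Hilbertian space each of whose subspaces is isomorphic to a complemented one. By Lemma \ref{count}, the criterion fails for that space. So the method of this paper, like that of \cite{Cu}, cannot by itself settle the conjecture of \cite{FR}.

\end{document}
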